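# The optimal order of state $t$-designs generated by diagonal circuits of bounded locality

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a constant factor, the largest order of an approximate state design that diagonal $r$-qubit gates can generate on $N$ qubits. Nakata, Koashi and Murao obtained state $t$-designs from exact diagonal-unitary $t$-designs, which requires $t<2^r$. We show that, for every fixed $r\ge3$, their circuit gives an exponentially accurate state design for all $t\le c_rN^{r-1}\log N$. No circuit of diagonal $r$-qubit gates improves on this by more than a constant factor. Restricting the range of the gates gives commuting circuits with the optimal gate count $\Theta(Nt/\log t)$ and depth $\Theta(t/\log t)$. The main ingredient is that $t$ random binary strings are determined by their $r$-bit marginals throughout this range of $t$.

## 1. Introduction

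Diagonal gates commute, so a circuit made of them can be run in any order. It is natural to ask how much randomness such a circuit can create when each gate acts on only a few qubits.

Nakata, Koashi and Murao [1] showed that a diagonal-unitary $t$-design turns $|+\rangle^{\otimes N}$ into an approximate state $t$-design. They also proved that, for $r<N$, random diagonal gates on all sets of $r$ qubits form an exact diagonal-unitary $t$-design if and only if $t<2^r$. Three-qubit gates thus give $t\le7$.

Most later constructions of high order use diagonal operations on a growing number of qubits. They are built from $2t$-wise independent phases [2], from phases on overlapping blocks of logarithmic size [3], from long Pauli-$Z$ strings [4], or from hash functions [5]. With two-qubit diagonal gates followed by local Clifford gates, sparse circuits give 2- and 3-designs in relative error [6].

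The closest result at bounded locality is that of Alrabiah, Arunachalam, Grewal and Wright [7]. They show that random low-degree phase states form designs of growing order, linear in $N$ at degree three. For non-commuting gates, the optimal count $\Theta(Nt/\log t)$ at polynomial orders was recently attained in [8], for the stronger notion of unitary designs.

In this paper we show that the largest order attainable with diagonal $r$-qubit gates is $\Theta(N^{r-1}\log N)$ for every fixed $r\ge3$. Three-qubit gates therefore reach order $N^2\log N$. This exceeds what any ensemble of binary phase states of degree $r$ can reach: there are only $2^{O(N^r)}$ such states, so a rank count limits them to order $O(N^{r-1})$. We also attain the gate count and depth of [8], for state designs, with commuting gates alone.

The problem reduces to the uniqueness of a decomposition into $t$ tensor powers of sign vectors. Real components cease to be identifiable at $t=O(N^{r-1})$, by counting dimensions. Our range lies beyond that point, so the proof has to use integrality.

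Section 2 gives the definitions and Sec. 3 states the results. The proofs are in Sec. 4, and Sec. 5 concludes.

## 2. State designs and phase-random circuits

We label the computational basis by $x\in\{\pm1\}^N$. For $S\subset[N]$ we write $x^S=\prod_{j\in S}x_j$ and $Z_S|x\rangle=x^S|x\rangle$. Logarithms are to base two. Let $\rho_{\rm Haar}$ be the normalized projector onto the symmetric subspace of $t$ copies, whose dimension is $\binom{2^N+t-1}{t}$.

**Definition 1.** An ensemble of states is an *$\epsilon$-approximate state $t$-design* if
$$\big\|\mathbb E\,|\psi\rangle\langle\psi|^{\otimes t}-\rho_{\rm Haar}\big\|_1\le\epsilon .$$

**Definition 2.** The *$r$-qubit phase-random circuit* [1] applies one diagonal gate to every set of $r$ qubits. All diagonal entries of all gates are independent uniform phases. The circuit of *range $b$* keeps only the gates whose qubits lie among $b$ consecutive positions.

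**Definition 3.** For a sign matrix $X$ with $N$ columns and rows $X_k$, let $M_S(X)=\sum_kX_k^S$ and $M(X)=(M_S(X))_{|S|\le r}$. We call $X$ *determined* if every sign matrix $Y$ with $M(Y)=M(X)$ is a row permutation of $X$.

## 3. Main results

### 3.1 The design order of $r$-qubit diagonal gates

**Theorem 1.** Fix $r$, and let $N$ be sufficiently large.

(a) For $r\ge3$ there are $c_r,\gamma_r>0$ such that the $r$-qubit phase-random circuit applied to $|+\rangle^{\otimes N}$ generates a $2^{-\gamma_rN}$-approximate state $t$-design for all $t\le c_rN^{r-1}\log N$.

(b) Let $r\ge2$, fix $\eta>0$, and let
$$t\ge(1+\eta)\,\frac{r-1}{2\,r!}\,N^{r-1}\log N .$$
Then no ensemble of circuits of diagonal gates on at most $r$ qubits, applied to any fixed state, generates a $1$-approximate state $t$-design.

In particular, for $t=\lfloor N^a\rfloor$ with fixed $a>1$, the least gate size that suffices is exactly $\lceil a\rceil+1$. The protocol of [1] needs gates on $\lfloor\log t\rfloor+1$ qubits.

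Part (a) rests on the following statement.

**Theorem 2.** For $r\ge3$ there are $c,\gamma>0$ such that, for large $N$ and $t\le cN^{r-1}\log N$, a uniformly random $t\times N$ sign matrix is determined with probability at least $1-2^{-\gamma N}$.

### 3.2 Implementations with the fewest gates

**Theorem 3.** For $r\ge3$ there is a constant $C$ with the following property. Let $t\ge2$ and $0<\epsilon<1$, and suppose that
$$b=\Big\lceil C\big((t/\log t)^{1/(r-1)}+\log(N/\epsilon)\big)\Big\rceil\le N .$$
Then the circuit of range $b$ applied to $|+\rangle^{\otimes N}$ generates an $\epsilon$-approximate state $t$-design. It has depth $O(t/\log t+\log^{r-1}(N/\epsilon))$, and its gate count is at most $N$ times this bound.

**Proposition 1.** Fix a state $|\phi\rangle$ and a family $\mathcal S$ of $m$ subsets of $[N]$. Suppose that the states $\exp(i\sum_{S\in\mathcal S}\theta_SZ_S)|\phi\rangle$ form a $1$-approximate state $t$-design for some distribution of $\theta$. Then
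$$m\log\big(e^4(1+\sqrt{\pi t})\big)\ge t(N-\log t)-2 .$$

A fixed layout of $G$ diagonal $r$-qubit gates involves at most $2^rG$ strings $Z_S$. For $2\le t\le2^{N/2}$ it therefore needs $G=\Omega(Nt/\log t)$ gates and depth $\Omega(t/\log t)$. Theorem 3 meets both bounds whenever $t/\log t\ge\log^{r-1}(N/\epsilon)$.

## 4. Proofs

Put $q=r-1\ge2$. Constants may depend on $r$, and $N$ and $n$ are taken large in terms of the constants. Entrywise products are written $X\circ Y$, and $H$ denotes Shannon entropy. A vector is *ternary* if its entries lie in $\{0,\pm1\}$. A subspace of dimension $d$ contains at most $3^d$ ternary vectors.

A *two-valued vector* has independent entries, each uniform on two integers that differ by $2$. Such a vector of length $n$ lies in a given $d$-dimensional subspace with probability at most $2^{d-n}$, because $d$ coordinates determine the rest [9].

A family of real vectors $(a_k)$ is *$g$-spread* if it can be partitioned into at most $g$ linearly independent subfamilies. A subspace $V$ then contains at most $g\dim V$ of its members. Let $\mu_g(a)$ be the largest size of a $g$-spread subfamily. The matroid union theorem [10] states that
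$$\mu_g(a)=\min_V\big(\#\{k:a_k\notin V\}+g\dim V\big),\tag{1}$$
where $V$ ranges over subspaces. Taking direct sums of subspaces shows that $\mu_g$ is subadditive under concatenation of coordinates.

### 4.1 From marginals to state designs

We first derive the other results from Theorem 2.

**Proof of Theorem 1(a).** Index the basis of $t$ copies by $t\times N$ sign matrices, and let $\rho$ be the $t$th moment of the output state. As in [1], averaging the phases gives $\langle X|\rho|Y\rangle=2^{-Nt}$ if $X$ and $Y$ have the same multiset of rows on the support of every gate, and $0$ otherwise. By Fourier inversion, the condition says that $M_S(X)=M_S(Y)$ for all $S$ contained in a gate support.

Let $p$ be the probability that a uniform $X$ has such a partner $Y$ that is not a row permutation of it. Let $\rho_0$ be the moment for a single random diagonal gate on all $N$ qubits. Both $\rho$ and $\rho_0$ are block diagonal with respect to the splitting into matrices with and without such a partner. They have trace $p$ on the first block and agree on the second. Hence $\|\rho-\rho_0\|_1\le2p$.

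Both $\rho_0$ and $\rho_{\rm Haar}$ are diagonal in the symmetrized basis. On the basis vectors with distinct rows, $\rho_0$ dominates $\rho_{\rm Haar}$. These vectors have Haar weight $\prod_{i<t}\frac{2^N-i}{2^N+i}\ge1-t^2/2^N$. Therefore
$$\|\rho-\rho_{\rm Haar}\|_1\le2p+2t^2/2^N.\tag{2}$$
Theorem 2 bounds $p$. ∎

**Proof of Theorem 3.** We glue overlapping windows, as in [3]. For large $C$ we have $t\le cb^{r-1}\log b$, so Theorem 2 applies to each window of $b$ consecutive columns. Except with probability $N(2^{-\gamma b}+t^22^{1-b})$, every window of $X$ is determined and the rows are distinct on each overlap of adjacent windows.

A partner $Y$ then agrees with $X$ on each window up to a row permutation, and the overlaps force these permutations to coincide. For large $C$, the bound (2) is at most $\epsilon$. Each qubit meets $O(b^{r-1})$ gates, which gives the gate count and, by greedy colouring, the depth. ∎

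**Proof of Proposition 1 and Theorem 1(b).** Write $|\phi\rangle^{\otimes t}=\sum_v|\phi_v\rangle$ according to the value $v\in\mathbb Z^m$ of $(M_S)_{S\in\mathcal S}$. The circuit multiplies each $|\phi_v\rangle$ by a phase.

Under the distribution $\|\phi_v\|^2$, each coordinate of $v$ is a sum of $t$ independent signs. So the set $\mathcal G=\{v:\|v-\mathbb Ev\|^2\le4tm\}$ has probability at least $3/4$. Moreover,
$$|\mathcal G|\le e^{4m}\sum_{v\in\mathbb Z^m}e^{-\|v-\mathbb Ev\|^2/t}\le e^{4m}(1+\sqrt{\pi t})^m .$$
The projector onto the span of $\{|\phi_v\rangle:v\in\mathcal G\}$ has expectation at least $3/4$ in the ensemble. In $\rho_{\rm Haar}$ its expectation is at most $|\mathcal G|\,t!\,2^{-Nt}$. Error at most $1$ forces the latter to be at least $1/4$, which proves the proposition.

For Theorem 1(b), take all $m=(1+o(1))N^r/r!$ sets of size at most $r$. The inequality fails at the least $t$ allowed in (b). Larger $t$ are excluded by taking a partial trace. ∎

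The remaining subsections prove Theorem 2. Section 4.2 shows that random tensors have few ternary relations. Section 4.3 deduces that a fixed sign pattern $X\circ Y$ is unlikely to preserve the moments. There are too many patterns for a union bound, so Sec. 4.4 shows that only patterns of small entropy matter once the rows of $Y$ are suitably ordered.

### 4.2 Ternary relations between random tensors

In this subsection the $x_k^i\in\mathbb Z^n$ are independent two-valued vectors.

**Lemma 1.** Fix $p\ge0$ and $0<\delta<1$. Let $a_1,\dots,a_\mu$ be $g$-spread, and put $w_k=a_k\otimes x_k^1\otimes\dots\otimes x_k^p$. Except with probability $2^{-\delta\mu n/4}$, the following holds. Every subspace $V$ spanned by some of the $w_k$, with $\dim V<\delta\mu(n/2)^p/g$, contains fewer than $\dim V+2\delta\mu$ of them.

**Proof.** We first claim that a subspace $U$ of dimension below $(n/2)^p$ contains $x^1\otimes\dots\otimes x^p$ with probability at most $p2^{-n/2}$. For $p=0$ this holds because $1\notin U=\{0\}$. For $p\ge1$, the vectors $x$ with $\dim\{y:x\otimes y\in U\}\ge(n/2)^{p-1}$ span a space of dimension below $n/2$. So $x^1$ is such a vector with probability at most $2^{-n/2}$, and otherwise induction applies.

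If the conclusion fails, there are disjoint index sets $K_1,K_2$ such that $K_1$ gives a basis of $V$, $|K_2|\ge2\delta\mu$, and $w_k\in V$ for $k\in K_2$. Fix these sets and condition on the $w_k$ with $k\in K_1$.

Call $k$ heavy if $\dim\{y:a_k\otimes y\in V\}\ge(n/2)^p$. The heavy $a_k$ span a space of dimension below $\delta\mu/g$, so fewer than $\delta\mu$ indices are heavy. Apply the claim independently to the other indices of $K_2$. The total failure probability is at most $3^\mu(p2^{-n/2})^{\delta\mu}\le2^{-\delta\mu n/4}$. ∎

The next lemma supplies the factor $\log N$. It is a vector-valued version of the anti-concentration theorem of Rao and Yehudayoff [11]. The idea of exposing two sources in opposite orders is theirs.

**Lemma 2.** For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. Let $R$ be an integer with $1\le R\le\mu n^{-3/4}$. Let $w_1,\dots,w_\mu$ be integer vectors, at most $\delta\mu$ of which lie in any subspace of dimension below $R$. Let $\mathcal U\subset\{0,\pm1\}^\mu$ have size at least $2^{\varepsilon\mu}$, and let $x\in\mathbb Z^\mu$ be two-valued. Then, except with probability $2^{-\delta\mu}$ over $x$, at most a fraction $n^{-R/5}$ of the $u\in\mathcal U$ satisfy $\sum_ku_kx_kw_k=0$.

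**Proof.** Suppose that the set $\mathcal V$ of exceptional $x$ has probability above $2^{-\delta\mu}$. Draw $u\in\mathcal U$ and $x\in\mathcal V$ uniformly and independently. The sum then vanishes with probability above $n^{-R/5}$. We show that it does not.

*Unpredictable coordinates.* Let $\gamma,\eta>0$ be small. Let $\alpha_k$ be the indicator that, given $u_{<k}$, no value of $u_k$ has probability above $1-\gamma$. Let $\beta_k$ be the indicator that, given $x_{>k}$, both values of $x_k$ have probability at least $1/4$.

The square roots of the conditional probabilities of $u_k$ sum to at most $z_k=3^{\alpha_k/2}(1+2\sqrt\gamma)$. Hence $\sum_u\sqrt{\Pr(u)}/\prod_kz_k\le1$. Since $\Pr(u)=|\mathcal U|^{-1/2}\sqrt{\Pr(u)}$, we get
$$\Pr\Big[\sum\alpha_k\le4\eta\mu\Big]\le2^{-\varepsilon\mu/2}\,3^{2\eta\mu}(1+2\sqrt\gamma)^\mu .$$
The same argument for $x$, with $z_k=\sqrt2\,(0.97)^{1-\beta_k}$, gives
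$$\Pr\Big[\sum\beta_k\le(1-\eta)\mu\Big]\le2^{\delta\mu/2}(0.97)^{\eta\mu}.$$
Choose $\gamma$ and $\eta$, and then $\delta\le\eta/2$, so that both bounds are at most $e^{-c\mu}$ for some $c>0$.

*A Fourier coefficient.* Fix $\theta\in\mathbb R^\mu$. Put $\tau=n^{-1/4}$ and $\lambda=\gamma\tau^2/16$, and let $\kappa_k$ be the indicator of $|\sin2\theta_k|\ge\tau$. Define
$$f_k=\mathbb E_u\Big[\exp\Big(i\sum_{j>k}\theta_ju_jx_j\Big)\,\Big|\,u_{\le k}\Big],$$
which is a function of $u_{\le k}$ and $x_{>k}$. Let $p_v$ be the conditional probability of $u_k=v$, and let $f_k(v)$ be the corresponding value of $f_k$. Then
$$|f_{k-1}|^2=\sum_vp_v|f_k(v)|^2-\sum_{v<v'}p_vp_{v'}\big|e^{i\theta_k(v-v')x_k}f_k(v)-f_k(v')\big|^2 .$$
Sum the last squared modulus over the two values of $x_k$. By the triangle inequality, the result is at least
$$\sin^2\!\big(\theta_k(v-v')\big)\big(|f_k(v)|^2+|f_k(v')|^2\big).$$
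Also $\sin^2(\theta_k(v-v'))\ge\frac14\sin^22\theta_k$, and $1-p_v\ge\gamma$ when $\alpha_k=1$. Averaging over $x_k$ given $x_{>k}$ therefore yields
$$\mathbb E_{x_k}|f_{k-1}|^2\le(1-\lambda\alpha_k\beta_k\kappa_k)\,\mathbb E_{u_k}|f_k|^2\le e^{\lambda(2-\alpha_k-\beta_k-\kappa_k)}\,\mathbb E_{u_k}|f_k|^2 .$$
Thus $\Phi_k=\mathbb E_x\big[|f_k|^2e^{\lambda\sum_{j>k}\beta_j}\big]$ satisfies $\Phi_{k-1}\le e^{\lambda(2-\alpha_k-\kappa_k)}\mathbb E_{u_k}\Phi_k$, with $\Phi_\mu=1$. It follows that $\Phi_0\le\mathbb E_ue^{\lambda\sum_k(2-\alpha_k-\kappa_k)}$. If $\sum\kappa_k\ge(1-\eta)\mu$, then for large $n$
$$\mathbb E_x|f_0|^2\le e^{-c\mu}+e^{2\lambda\eta\mu}\big(e^{-4\lambda\eta\mu}+e^{-c\mu}\big)\le3e^{-2\lambda\eta\mu}.$$

*Inversion.* Take $\theta_k=\langle\xi,w_k\rangle$, where $\xi$ has independent uniform entries in $[0,2\pi)$. The probability that the sum vanishes equals $\mathbb E_\xi\mathbb E_xf_0$.

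Linearly independent integer vectors give independent uniform angles. So a given independent $R$-tuple has all its $\kappa_k=0$ with probability at most $\tau^R$. If more than $\eta\mu$ of the $\kappa_k$ vanish, then at least $(\eta\mu/2)^R$ ordered independent $R$-tuples have this property. By Markov's inequality, this happens with probability at most $(2\tau/\eta)^R$.

The sum therefore vanishes with probability at most $(2\tau/\eta)^R+2e^{-\lambda\eta\mu}$. Since $\mu\ge Rn^{3/4}$, this is below $n^{-R/5}$. ∎

**Lemma 3.** For every $\varepsilon>0$ there are $c,\gamma>0$ such that the following holds. Let $a_1,\dots,a_\mu$ be $g$-spread integer vectors with $g\le cn^{q-1}\log n$, and put $w_k=a_k\otimes x_k^1\otimes\dots\otimes x_k^{q-1}$. Except with probability $2^{-\gamma\mu n}$, at most $2^{\varepsilon\mu}$ ternary vectors $u$ satisfy $\sum_ku_kw_k=0$.

**Proof.** Let $\delta_0$ be the constant of Lemma 2, and put $\delta=\min(\varepsilon/4,\delta_0/3)$. We may assume $g\le\mu$.

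Suppose first that $g<\delta(n/2)^{q-1}$. Apply Lemma 1 with $p=q-1$ to the span of all the $w_k$. The space of relations has dimension below $2\delta\mu$, and $3^{2\delta\mu}\le2^{\varepsilon\mu}$.

Otherwise $\mu\ge g\ge\delta(n/2)^{q-1}$. Let $w'_k$ be $w_k$ without its last factor, and put $R=\lceil\delta\mu(n/2)^{q-2}/g\rceil$. Then $R\le1+2\mu/n\le\mu n^{-3/4}$. By Lemma 1 with $p=q-2$, outside an event of probability $2^{-\delta\mu n/4}$, every subspace of dimension below $R$ contains at most $3\delta\mu$ of the $w'_k$.

Now impose the equations $\sum_ku_kx^{q-1}_{k,j}w'_k=0$ for $j=1,\dots,n$ in turn. Say that a step fails if more than $2^{\varepsilon\mu}$ vectors $u$ enter it and more than a fraction $n^{-R/5}$ of them survive. By Lemma 2, each step fails with conditional probability at most $2^{-\delta_0\mu}$. So at least $n/2$ steps fail with probability at most $2^{n-\delta_0\mu n/2}$.

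Suppose that fewer steps fail and that more than $2^{\varepsilon\mu}$ vectors survive to the end. Their number is then at most $3^\mu n^{-Rn/10}$. This is less than $1$ when $c$ is small, a contradiction. ∎

### 4.3 A fixed sign pattern

Split the columns into halves $I_1,I_2$. For rows $x,y\in\{\pm1\}^N$, let $\sigma_i$ be the majority value of $x\circ y$ on $I_i$, with ties set to $+1$. Define
$$D^1=\tfrac12\big[(1,x_{I_1})-\sigma_2^q\,(1,y_{I_1})\big],\qquad D^2=\tfrac12\big[(1,x_{I_2})-\sigma_1^q\,(1,y_{I_2})\big].$$
The ternary vector $D(x,y)=(D^1,D^2)$ has length $N+2$. It determines $x\circ y$, and it vanishes exactly when $x=y$. For matrices, $D(X,Y)$ denotes the family $(D(X_k,Y_k))_k$.

**Lemma 4.** There are $c_0,\gamma_0>0$ such that the following holds with $g=\lfloor c_0N^{q-1}\log N\rfloor$. For a uniform $s\times N$ sign matrix $X$, a fixed sign matrix $E$, a fixed vector $\Delta$ and an integer $\mu\ge1$,
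$$\Pr\big[M(X)-M(X\circ E)=\Delta,\ \ \mu_g(D(X,X\circ E))\ge\mu\big]\le2^{-\gamma_0\mu N}.$$

**Proof.** By subadditivity, at the cost of a factor $2$, we may replace the second condition by $\mu_g(D^1)\ge\mu/2$. The family $D^1$ depends only on $E$ and on the columns of $X$ in $I_1$. Condition on these columns. Choose a set $K$ of at least $\mu/2$ rows whose vectors $D^1_k$ split into $g'\le g$ nonempty independent classes.

We use only the moments indexed by $T$ and by $T\cup\{i\}$, where $T\subset I_2$, $|T|=q$ and $i\in I_1$. For each $T$, collect their Fourier variables into a vector $\Theta_T$ of uniform angles. The probability is at most $\mathbb E_\Theta\prod_{k\in K}|\varphi_k(\Theta)|$, where $\varphi_k$ is the characteristic function of the contribution of row $k$.

Put $n=\lfloor N/(5q)\rfloor$. For row $k$, choose $q$ disjoint blocks of $n$ columns in $I_2$ on which $E_k$ takes its majority value, and condition on the other entries of the row. If $T$ has one element in each block, the monomial $x^T$ enters the phase with coefficient $2\theta_{k,T}$, where $\theta_{k,T}=\langle D^1_k,\Theta_T\rangle$. Every other monomial misses a block.

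Applying the Cauchy–Schwarz inequality once per block, as for box norms [12], removes those other monomials. It gives
$$|\varphi_k|^{2^q}\le\beta(\theta_k),\qquad\beta(\theta)=\mathbb E\exp\Big(2i\Big\langle\theta,\bigotimes_{a=1}^q(x^a-\tilde x^a)\Big\rangle\Big)\ge0,$$
where the $x^a,\tilde x^a\in\{\pm1\}^n$ are independent and uniform.

Within one class, the arrays $\theta_k$ are independent and uniform modulo $2\pi$. We apply Jensen's inequality, and then Hölder's inequality over the classes as in [13]. This bounds the probability by $(\mathbb E_\theta\beta^{g'})^{|K|/(2^qg')}$, where
$$\mathbb E_\theta\beta^{g'}=\Pr\Big[\sum_{k=1}^{g'}\bigotimes_{a=1}^q(x_k^a-\tilde x_k^a)=0\Big].$$

Given the $\tilde x_k^a$, the factors are two-valued. Apply Lemma 3 with $\varepsilon=1/2$ and scalar weights $a_k=1$, which is allowed for small $c_0$. Outside an event of probability $2^{-\gamma g'n}$, the products of the first $q-1$ factors have at most $2^{g'/2}$ ternary relations.

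Each of the $n$ coordinates of the last factor, divided by two, is uniform on $2^{g'}$ ternary vectors and must be such a relation. Hence $\mathbb E_\theta\beta^{g'}\le2^{-\gamma g'n}+2^{-g'n/2}$, and the lemma follows. ∎

From now on $g$, $c_0$ and $\gamma_0$ keep these values.

### 4.4 Matching the rows

The next lemma recovers a permutation from information about large sets of coordinates. Its proof combines the Fourier analysis of linearity and dictatorship tests [14] with conditioning on a sparse random set, as in [15].

**Lemma 5.** For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all $s\ge1$. Let $x,y\in\{\pm1\}^s$ and $j$ be jointly distributed, with $H(x\mid j)\ge(1-\delta)s$. Suppose that for each $B\subset[s]$ there is a set $A(B)\subset[s]$ with
$$|A(B)|\ge|B|-\delta s,\qquad H(x_{A(B)}\mid y_B,j)\le\delta s .$$
Then some permutation $\pi$ of $[s]$ satisfies $H\big((x_ky_{\pi(k)})_k\mid j\big)\le\varepsilon s$.

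**Proof.** All entropies below are conditioned on $j$, and all implicit constants are absolute.

We have $H(x_A)\ge|A|-\delta s$ for every $A$. Taking $B=[s]$ then gives $H(y)\ge(1-3\delta)s$. Next,
$$\Big|\bigcup_{i=1}^hA(B_i)\Big|\le\Big|\bigcup_{i=1}^hB_i\Big|+(h+1)\delta s,\qquad|A(B)\cap A(B^c)|\le6\delta s.\tag{3}$$
The first bound follows by comparing entropies. For the second, apply $H(U)\le H(U|y_B)+H(U|y_{B^c})+I(y_B;y_{B^c})$ to the restriction $U$ of $x$ to the intersection.

*The map $A$ is nearly induced by a map of coordinates.* Set $F_k(B)=-1$ if $k\in A(B)$, and $F_k(B)=1$ otherwise. Expand $F_k$ in the characters $(-1)^{|S\cap B|}$. Write $m_k=\hat F_k(\emptyset)$ and $T_k=\sum_{|S|\ge2}\hat F_k(S)^2$. Angle brackets denote the average over $k$, and $B$ is uniform.

The lower bound on $|A(B)|$ gives $\langle m_k\rangle\le2\delta$. Also $-m_k\le\Pr[k\in A(B)\cap A(B^c)]$. Hence $\langle|m_k|\rangle=O(\delta)$.

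Obtain $B'$ from $B$ by flipping each membership with probability $1/4$. Then $\mathbb E|B\cup B'|=5s/8$, and (3) gives
$$\Big\langle\tfrac14\Big(1+2m_k+\sum_S2^{-|S|}\hat F_k(S)^2\Big)\Big\rangle\ge\tfrac38-3\delta .$$
The inner sum is at most $m_k^2+\frac12-\frac14T_k$. So $\langle T_k\rangle=O(\delta)$.

Now take $B'$ independent of $B$, and apply (3) to $B$, $B'$ and $B\triangle B'$. Their union has mean size $3s/4$, so
$$\Big\langle\tfrac18\Big(1+3m_k+3m_k^2+\sum_S\hat F_k(S)^3\Big)\Big\rangle\ge\tfrac14-4\delta .$$
The inner sum is at most $|m_k|+T_k+\max(0,\max_l\hat F_k(\{l\}))$. Let $p(k)$ be a maximizing $l$. Then $\langle1-\hat F_k(\{p(k)\})\rangle=O(\delta)$. In other words, $\mathbb E|A(B)\triangle p^{-1}(B)|=O(\delta s)$, and therefore
$$\mathbb E_BH(x_{p^{-1}(B)}\mid y_B)=O(\delta s).\tag{4}$$

*Passing to single coordinates.* Put $z_l=(y_l,x_{p^{-1}(l)})$. Let $B_\alpha$ contain each index independently with probability $\alpha$, and put $f(\alpha)=\mathbb E\,H(z_{B_\alpha})$. The derivative
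$$f'(\alpha)=\sum_l\mathbb E\,H(z_l\mid z_{B_\alpha\setminus\{l\}})$$
is nonincreasing, so $f$ is concave. We have $f(0)=0$ and $f(1)\ge(1-\delta)s$. By (4), $f(1/2)\le s/2+O(\delta s)$. For $\alpha=\sqrt\delta$, concavity gives
$$f(\alpha)\le2(1-\alpha)f(\tfrac12)-(1-2\alpha)f(1)\le\alpha s+O(\delta s).$$
Hence $f'(\alpha)\le f(\alpha)/\alpha\le s+O(\alpha s)$.

Let $W=(B_\alpha,z_{B_\alpha})$. Then $\sum_lH(z_l|W)\le s+O(\alpha s)$, while $H(x|W)$ and $H(y|W)$ are both at least $s-O(\alpha s)$. Subtracting $\sum_lH(y_l|W)$ gives
$$\sum_lH(x_{p^{-1}(l)}\mid y_l,W)=O(\alpha s).$$
It follows that $H(x|W)\le|\operatorname{im}p|+O(\alpha s)$. So $p$ agrees with some permutation $\pi$ outside $O(\alpha s)$ indices, and
$$\big\langle H(x_k\mid y_{\pi(k)},W)+1-H(x_k\mid W)\big\rangle=O(\alpha).$$

For two random signs $u,v$, the continuous nonnegative quantity $\Psi=H(u|v)+1-H(u)$ vanishes only if $uv$ is constant. By compactness, $H(uv)\le\varepsilon/2+C_\varepsilon\Psi$ for some constant $C_\varepsilon$. Apply this for each value of $(W,j)$ and average. The entropy in the statement is at most $f(\alpha)+\varepsilon s/2+O(C_\varepsilon\alpha s)$, which is at most $\varepsilon s$ for small $\delta$. ∎

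**Lemma 6.** There are $c_1,\gamma_1>0$ such that the following holds for $1\le s\le c_1N^q\log N$ and every fixed $\Delta$. A uniform $s\times N$ sign matrix $X$ has, with probability at most $2^{-\gamma_1sN}$, a partner $Y$ satisfying
$$M(X)-M(Y)=\Delta,\qquad\mu_g(D(X,\pi Y))=s\ \text{ for every row permutation }\pi .$$

**Proof.** Let $\delta>0$ be a small constant, fixed at the end in terms of $\gamma_0$. The constants $c_1$ and $\gamma_1$ are chosen after $\delta$.

Reserve $q-1$ blocks of $n=\lfloor\delta^2N/(8q)\rfloor$ columns each, and a last block of $\lfloor\delta N/2\rfloor$ columns. Their union $O$ has size at most $\delta N$. For a row $x$, let $v(x)$ be the tensor product of its restrictions to these $q$ blocks. With $c,\gamma$ from Lemma 3 for $\varepsilon=\delta$, put
$$h=\lfloor cn^{q-1}\log n\rfloor,\qquad\ell=\lfloor n\min(\gamma\delta,1)/4\rfloor .$$

*Step 1: a typical property of the reserved columns.* Call $X_O$ *regular* if every relation
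$$\sum_{k=1}^sa_k\otimes v(X_k)=\sum_{l\in J}b_l\otimes v(Y_l)\tag{5}$$
satisfies $\mu_h(a)\le|J|+2\delta s$. Here $J\subset[s]$, the ternary vectors $a_k,b_l$ of length $\ell$, and the sign rows $Y_l$ are all arbitrary. We show that regularity fails with probability at most $2^{-\gamma'sN}$, where $\gamma'=\gamma'(\delta)>0$.

For each $a$ with $\mu_h(a)>2\delta s$, fix a largest $h$-spread index set $K$. Let $w_k$ be $a_k\otimes v(X_k)$ without its last factor. By Lemma 3, the family $(w_k)_{k\in K}$ has at most $2^{\delta s}$ ternary relations. This holds for all such $a$ at once, except with probability $3^{s\ell}2^{-2\gamma\delta sn}\le2^{-\gamma\delta sn}$.

Condition on the first $q-1$ blocks of $X$, with this property. Fix $a$, $J$, $b$ and the first $q-1$ blocks of the rows $Y_l$, with $\mu_h(a)>|J|+2\delta s$. There are at most $2^{(q+1)sn}$ choices.

Consider a column $x$ of $X$ in the last block. Given its entries outside $K$, and one of the $2^{|J|}$ choices for the matching column of $Y$, at most $2^{\delta s}$ values of $x_K$ satisfy (5). So $x$ admits a solution with probability at most $2^{|J|+\delta s-|K|}\le2^{-\delta s}$. The columns are independent, so the union bound is $2^{(q+1)sn-\delta s\lfloor\delta N/2\rfloor}\le2^{-\delta^2sN/4}$.

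*Step 2: a dense source.* Suppose that the lemma fails with $\gamma_1=\min(\delta,\gamma'/2)$. Choose one partner $Y$ for each $X$ that has one. Discard the $X$ with irregular $X_O$, and fix the most frequent value of $(X_O,Y_O)$. This leaves a set $\Omega$ of at least $2^{(1-4\delta)sN}$ matrices $X$.

Draw $X$ uniformly from $\Omega$ and a column index $j\notin O$ uniformly. Let $x$ and $y$ be the $j$th columns of $X$ and $Y$. By subadditivity of entropy, $H(x\mid j)\ge(1-4\delta)s$.

*Step 3: the sets $A(B)$.* Fix $B\subset[s]$, and put $J=B^c$ and $\omega=(j,y_B)$. Draw $\omega$, and then two conditionally independent copies $(x,y)$ and $(\tilde x,\tilde y)$. Put $a=(x-\tilde x)/2$ and $b=(y-\tilde y)/2$, so that $b$ is supported on $J$.

Both copies satisfy the moment equations that involve column $j$ and one column from each reserved block. Subtracting them gives $\sum_ka_kv(X_k)=\sum_{l\in J}b_lv(Y_l)$. Repeat the experiment $\ell$ times independently, and let $a_k$ now denote the vector of the $\ell$ outcomes at index $k$. Then (5) holds, so always
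$$\mu_h(a)\le|J|+2\delta s.\tag{6}$$

Assign the indices in $[s]$ independently and uniformly to $h$ groups. Let $P_k$ be the set of the other members of the group of $k$. Say that a set $P$ *predicts* $k$ if $x_k$ can be guessed from $(\omega,x_P)$ with error probability at most $\delta$. Define
$$A(B)=\{k:\Pr[P_k\text{ predicts }k]\ge\delta\}.$$

Suppose that $P_k$ does not predict $k$. Let $U$ be the span of the samples drawn so far, restricted to $P_k\cup\{k\}$. As long as the $k$th unit vector is not in $U$, some $\lambda\perp U$ has $\lambda_k\ne0$. The next sample is orthogonal to $\lambda$ only if $x_k$ equals a prescribed function of $(x_{P_k},\tilde x)$. Since $\tilde x$ is independent of $x$ given $\omega$, the dimension of $U$ grows with probability at least $\delta$.

The unit vector therefore enters $U$ after at most $(|P_k|+1)/\delta$ samples in expectation. Once it has entered, $a_k$ lies outside the span of $(a_l)_{l\in P_k}$. By Markov's inequality, each $k\notin A(B)$ has this property with probability at least
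$$1-\delta-\frac{1+s/h}{\delta\ell}\ge1-2\delta ,$$
provided that $c_1$ is small.

The indices with this property are linearly independent within each group, so they form an $h$-spread family. Taking expectations in (6) gives $(1-2\delta)|A(B)^c|\le|J|+2\delta s$. Hence $|A(B)|\ge|B|-4\delta s$.

Let $P^*$ be the union of $L=\lceil\delta^{-1}\ln\delta^{-1}\rceil$ independent random subsets of $[s]$, each of density $1/h$. For $k\in A(B)$, the set $P^*\setminus\{k\}$ predicts $k$ with probability at least $1-\delta$. By Fano's inequality, with $H_2$ the binary entropy,
$$H(x_{A(B)}\mid y_B,j)\le\mathbb E|P^*|+\sum_{k\in A(B)}\mathbb E\,H(x_k\mid\omega,x_{P^*})\le\big(L/h+H_2(\delta)+\delta\big)s .$$

*Step 4: conclusion.* Choose $\delta<\gamma_0/8$ small enough that, for large $N$, Lemma 5 applies with $\varepsilon=\gamma_0/2$. It gives a fixed permutation $\pi$ with $H(X\circ\pi Y)\le\gamma_0sN/2$, since the columns in $O$ are fixed.

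Some pattern $E$ therefore equals $X\circ\pi Y$ on at least a fraction $2^{-\gamma_0sN/2}$ of $\Omega$. For this $E$ and $\mu=s$, the event in Lemma 4 has probability at least $2^{-(4\delta+\gamma_0/2)sN}>2^{-\gamma_0sN}$. This is a contradiction. ∎

### 4.5 Random strings are determined by their marginals

**Proof of Theorem 2.** Suppose that $M(Y)=M(X)$ and that $Y$ is not a row permutation of $X$. Order the rows of $Y$ so as to minimize $\mu=\mu_g(D(X,Y))$. Some row of $D(X,Y)$ is nonzero, so $\mu\ge1$.

By (1), there is a subspace $V$, of dimension $d$ say, such that $K=\{k:D_k\notin V\}$ has size $s=\mu-gd$. We may take $V$ to be spanned by some of the $D_k$. Put $E=X\circ Y$.

Fix $\mu$ and $s$, and count the choices of $K$ and of the rows of $E$ outside $K$. There are at most $3^{(N+2)d}$ choices of $V$. Each contains at most $3^d$ ternary vectors, and $D_k$ determines $E_k$. The number of choices is therefore at most
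$$t^s\,3^{d(N+2+t)}\le2^{\kappa\mu N},\qquad\kappa=\tfrac14\gamma_0\min(1,\gamma_1).$$
The inequality uses $d\le\mu/g$ and $t/g\le2cN/c_0$, and it holds once $c\le c_1$ is small enough. We distinguish two cases.

*Case $s\le\gamma_0\mu/2$.* Also enumerate the rows of $E$ in $K$, at a cost of $2^{sN}$. By Lemma 4, the total probability is at most
$$2^{(\kappa+\gamma_0/2-\gamma_0)\mu N}\le2^{-\kappa\mu N}.$$

*Case $s>\gamma_0\mu/2$.* Fix $K$ and the rows of $E$ outside $K$, and condition on the rows of $X$ outside $K$. This fixes the rows of $Y$ outside $K$, and hence it fixes $\Delta=M(X_K)-M(Y_K)$.

Reorder the rows of $Y_K$ by any permutation $\pi$. The vectors $D_k$ with $k\notin K$ lie in $V$, so they contribute at most $gd$ members to a $g$-spread family. By minimality of $\mu$,
$$\mu_g(D(X_K,\pi Y_K))\ge\mu-gd=s .$$
Lemma 6 therefore applies to $X_K$. The total probability is at most $2^{\kappa\mu N-\gamma_1sN}\le2^{-\kappa\mu N}$.

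Summing over $0\le s\le\mu$ and $\mu\ge1$ gives $\sum_{\mu\ge1}(\mu+1)2^{-\kappa\mu N}\le2^{-\kappa N/2}$. ∎

## 5. Summary and concluding remarks

For every fixed $r\ge3$, diagonal $r$-qubit gates generate approximate state designs up to order $\Theta(N^{r-1}\log N)$ and no further. The circuit of [1] already attains this order. Its restriction to a suitable range has optimal gate count and depth among diagonal circuits with a fixed layout.

Continuous phases are not needed. Since $|M_S(X)-M_S(Y)|\le2t$, rotations $e^{i\theta_SZ_S}$ with $\theta_S$ a uniformly random multiple of $2\pi/(2t+1)$ give the same $t$th moment.

Theorem 1(a) concerns the input $|+\rangle^{\otimes N}$ and the trace norm. The condition $t<2^r$ of [1] remains necessary for exact diagonal-unitary designs. Our error is exponentially small, but it has a smaller exponent than the $O(t^2/2^N)$ obtained in [1] for $t<2^r$.

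The proof does not cover $r=2$, or $r$ growing with $N$, and we have not optimized $c_r$ or $\gamma_r$. We conjecture that the constant $(r-1)/(2\,r!)$ in Theorem 1(b) is the exact threshold.
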